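\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}
\newtheorem*{mainc}{Corollary}

\begin{document}
\title{Word length and simple lifts of curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an essential curve on a compact orientable surface, represented by a word of length $n$ in some geometric presentation of the fundamental group, lifts to an embedded curve in a covering of degree at most $2n$. The degree can be taken smaller than $2n$ unless the curve is the square of a null-homologous simple curve. This improves the bound $5n$ of Arenas and Neumann-Coto, and proves their conjecture apart from that exception, where it fails.
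\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a compact, connected, orientable surface and let $\alpha$ be a non-trivial free homotopy class of closed curves on $\Sigma$. We compare three numbers:
\begin{itemize}
\item $i(\alpha)$, the least number of self-intersections of a curve in $\alpha$.
\item $n(\alpha)$, the least number of crossings between a curve in $\alpha$ and a graph that cuts $\Sigma$ into a disc. This is the least word length of $\alpha$ over all geometric presentations of $\pi_1(\Sigma)$.
\item $d(\alpha)$, the least degree of a covering of $\Sigma$ in which a curve in $\alpha$ has a closed embedded lift.
\end{itemize}

Scott \cite{S} proved that $d(\alpha)$ is finite, and Patel \cite{P} bounded it in terms of hyperbolic length. Aougab, Gaster, Patel and Sapir \cite{AGPS} obtained a linear bound in $i(\alpha)$ with a constant depending on $\Sigma$, and Gaster \cite{G} found curves with $d(\alpha)\geq i(\alpha)+1$. Arenas and Neumann-Coto \cite{AN} removed the dependence on $\Sigma$ by proving
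\[
d(\alpha)<5n(\alpha)\qquad\text{and}\qquad n(\alpha)\leq i(\alpha)+1 .
\]
They asked whether $d(\alpha)\leq 2n(\alpha)$, and conjectured the strict inequality. Our main result settles both.

\begin{main}
For every $\Sigma$ and every $\alpha$, $d(\alpha)\leq 2n(\alpha)$. Equality holds if and only if $\alpha$ is the square of a null-homologous simple curve.
\end{main}

\begin{mainc}
Apart from these squares, $d(\alpha)\leq 2i(\alpha)+1$.
\end{mainc}

The theorem is much stronger than the corollary. The number $i(\alpha)$ can be as large as $\frac12 n(\alpha)(n(\alpha)-1)$ \cite{AN}, and for such curves the theorem gives a bound of order $\sqrt{i(\alpha)}$. By Gaster's examples, no bound depending only on $i(\alpha)$ can do this.

For one class of curves the method gives more.

\begin{main}
If $\alpha$ can be homotoped into a planar subsurface of $\Sigma$, then $d(\alpha)\leq n(\alpha)+2$. Equality holds for the even powers of a null-homologous simple curve.
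\end{main}

We do not know whether $d(\alpha)\leq n(\alpha)+2$ for all curves. In particular, we do not claim that the factor $2$ is needed when $n(\alpha)$ is large.

\bigskip
{\sl Plan of the paper.}
\medskip

As in \cite{AN}, we cut the surface along cycles of a graph, lift the resulting arcs of $\alpha$, and give the crossings their own degree one lifts of the cutting curves. In Section 1 we choose the cutting curves according to how often $\alpha$ crosses them. In Section 2 we show that two extra sheets are enough to make the boundary curves of a partial covering match. This replaces the doubling used in \cite{AN}. In Section 3 we build a partial covering with at most $2n(\alpha)-3$ sheets and prove the main theorem.

\section{Words and cutting curves}

A \emph{rose} is a graph with a single vertex $v$, embedded in the interior of $\Sigma$. It \emph{carries $\alpha$ with length $k$} if $\alpha$ contains a closed edge path of length $k$ in it. The loops dual to a graph that cuts $\Sigma$ into a disc form a rose, so some rose carries $\alpha$ with length $n(\alpha)$.

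\begin{lemma}\label{sub}
If $\alpha$ can be homotoped into a compact, connected, $\pi_1$-injective subsurface $F$, then a rose in $F$ carries $\alpha$ with length at most $n(\alpha)$.
\end{lemma}

\begin{proof}
A closed edge path in $\alpha$ of length $n(\alpha)$ has a closed lift to the covering associated with $\pi_1(F)$, and the image of the lift is a finite embedded graph. The interior of that covering is a copy of $F$ with open collars attached, so an isotopy moves the graph into the copy of $F$. Now collapse a maximal tree.
\end{proof}

\begin{proposition}\label{powers}
Let $\alpha=\gamma^k$, with $\gamma$ simple and $k\geq1$. Then $n(\alpha)=k$. If $\gamma$ is null-homologous and $k$ is even then $d(\alpha)=k+2$, and otherwise $d(\alpha)=k$.
\end{proposition}

\begin{proof}
Lemma \ref{sub} applied to an annulus gives $k\leq n(\alpha)$, and $n(\alpha)\leq i(\alpha)+1\leq k$ by \cite{AN}. Proper powers are not simple, so $\alpha$ has an embedded closed lift to a covering exactly when the monodromy of $\gamma$ has a cycle of length $k$.

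If $\gamma$ is not null-homologous, some curve or proper arc crosses it once, and this gives a cyclic covering of degree $k$. Otherwise $\gamma$ bounds a subsurface of positive genus, and the other side either has positive genus or meets $\partial\Sigma$. Every even permutation is a commutator in the symmetric group \cite{O}, so the possible monodromies of $\gamma$ are exactly the even permutations. The least degree of an even permutation with a $k$-cycle is $k$ for odd $k$, and $k+2$ for even $k$.
\end{proof}

From now on $\alpha$ is not a power of a simple curve. For a rose $\Gamma$ carrying $\alpha$, let $S$ be the union of a regular neighbourhood of $\Gamma$ with those complementary components that are discs. Then $S$ is $\pi_1$-injective and $\chi(S)<0$. Among the roses that carry $\alpha$ with length at most $n(\alpha)$, choose one for which $S$ has the least genus, and then with the fewest edges. Let $w$ be the edge path and $n\leq n(\alpha)$ its length. We will prove that $d(\alpha)\leq 2n-1$.

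By this choice every edge of $\Gamma$ occurs in $w$, and every disc face of $\Gamma$ has at least three sides. By Lemma \ref{sub}, $w$ cannot be homotoped in $S$ off a non-separating simple curve of $S$.

\begin{lemma}\label{two}
If $n=2$ then $d(\alpha)\leq 3$.
\end{lemma}

\begin{proof}
Write $w=xy$, where $x,y$ are distinct edges. Since $\alpha$ is not simple, $S$ is a pair of pants with boundary curves $x$, $y$ and $xy^{-1}$. Take the covering of $S$ given by $x\mapsto1$, $y\mapsto-1$ in $\mathbb Z/3$. There $w$ lifts to an embedded curve, and each boundary curve has connected preimage. Each complementary component of $S$ also has a covering of degree $3$ with connected boundary preimages. It can be taken cyclic if the component has at least two boundary curves. Otherwise the component has positive genus, and a $3$-cycle is a commutator. Glue these coverings together.
\end{proof}

Assume from now on that $n\geq3$. Give each edge of $\Gamma$ a \emph{weight}, the number of times it occurs in $w$. Let $G$ be the graph with a vertex in each disc face and with an edge, of the same weight, across each edge of $\Gamma$ that has discs on both sides. Choose a cycle $\lambda_1$ of least weight in $G$, then a cycle $\lambda_2$ of least weight disjoint from $\lambda_1$, and so on until no cycle is disjoint from those chosen. Let their weights be $t_1\leq\dots\leq t_s$, where possibly $s=0$, and put
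\[
m=n-(t_1+\dots+t_s).
\]
The edges of $\Gamma$ crossed by the $\lambda_j$ are called \emph{rungs}. Let $S'$ be $S$ cut along the $\lambda_j$. Every component of $S'$ contains $v$, so $S'$ is connected and the $\lambda_j$ are non-separating.

Delete the rungs from $\Gamma$. The faces met by $\lambda_j$ merge into an annulus with core $\lambda_j$. The remaining disc faces span a forest in $G$. The faces of each tree form a \emph{polygon}, and each of its sides borders either one of these annuli or a collar of $\partial S$. An edge with an annulus or collar on both sides is regarded as a polygon with two sides. Put a \emph{centre} in each polygon and join it to each vertex of the polygon by a \emph{leg}. The legs form a spine $\Lambda$ of $S'$, whose vertices are $v$ and the centres. Let $q$ be the number of legs. The construction and the Euler characteristic give:
\begin{itemize}
\item[(a)] Each edge of $\Gamma$ other than a rung is homotopic to a path of two distinct legs, and different edges give different pairs of legs.
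\item[(b)] There are at least $1-\chi(S)$ such edges, with equality only if all polygons have two sides. So $m\geq 1-\chi(S)\geq2$.
\item[(c)] The number of polygons is $q-1+\chi(S)$. So $3\leq q\leq 2-2\chi(S)$.
\end{itemize}

A \emph{corner} of a spine is an angle between consecutive half-edges. Each corner of $\Lambda$ faces a boundary curve of $S'$, and we say that it is \emph{on} $\lambda_j$ if that curve is either side of $\lambda_j$. Every boundary curve has a corner at $v$. If it has only one, that corner is \emph{solitary}. A rung leaves $v$ through a corner on one side of some $\lambda_j$ and returns through a corner on the other side. These corners are its \emph{ends}.

We use two cases of the systole bounds of Kennard, Wiemeler and Wilking \cite{KWW}: a weighted graph of total weight $W$ has a cycle of weight at most $W/2$ if its first Betti number is at least $3$, and one of weight at most $W/3$ if that number is at least $6$.

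\begin{lemma}\label{weights}
\leavevmode
\begin{enumerate}
\item If a polygon has three sides on $\lambda_j$, then $t_j\leq m$.
\item If $2t_j\geq n$, then at most two legs have corners on $\lambda_j$ on both sides. If there are two, they are the legs of a polygon with two sides.
\end{enumerate}
\end{lemma}

\begin{proof}
A polygon with $k\geq2$ sides on $\lambda_j$ gives a tree in $G$ attached to $\lambda_j$ at $k$ leaves. Let $K$ be the union of $\lambda_j$ and these trees. Its Betti number is $b=1+\sum(k-1)$, its weight is at most $t_j+m$, and all its cycles have weight at least $t_j$.

If $b\geq3$, a subgraph of $K$ with Betti number $3$ has weight at least $2t_j$, which proves (1). This subgraph cannot cross every edge of $\Gamma$, since then $S$ would be closed with first Betti number $3$. So $2t_j<n$. In (2) we therefore have $b\leq2$. Then at most one polygon has two sides on $\lambda_j$ and none has three. The legs in question go to common vertices of those two sides.
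\end{proof}

Now suppose that $s\geq1$. The lines above the $\lambda_j$ in the universal covering of $S$ are dual to a tree. Since $w$ cannot be homotoped off any $\lambda_j$, a lift of $w$ to a bi-infinite path follows an axis in this tree, and the axis contains lines above every $\lambda_j$. For each line of the axis, take the first rung by which the path crosses it. This choice is periodic, so it selects some letters of $w$, which we call \emph{crossings}. Each $\lambda_j$ has at least one crossing.

The crossings cut $w$ into \emph{arcs}. The lift of an arc starts and ends in the same region, and goes from one boundary line of that region to a different one. It is a concatenation of \emph{steps} of two kinds. An \emph{ordinary letter} is a single edge that is not a rung. An \emph{excursion} leaves the region by a rung, continues with $r\geq0$ \emph{inner letters}, and returns for the first time by a rung across the same line.

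\begin{lemma}\label{exc}
An excursion with $r$ inner letters is homotopic, fixing its endpoints, to a path in $\Lambda$ that follows a boundary curve of $S'$ for at most $r+1$ full turns.
\end{lemma}

\begin{proof}
Let the excursion cross a line above $\lambda_j$ at $z$ and then at $z'$, and let $\eta$ be its part between these points. We may assume $z\neq z'$. Let $T$ be the generator of the stabilizer of the line that moves $z$ towards $z'$. It is enough to show that $z'$ comes before $T^{r+1}z$.

If not, $\eta$ and $T^{r+1}\eta$ lie on the same side of the line and have interlaced or common endpoints. So they meet, and hence share a vertex. As $\eta$ has $r+1$ vertices, $\lambda_j^{r+1}$ is then homotopic to a closed path with at most $r$ edges. This is impossible: a rung of $\lambda_j$ has algebraic intersection number $\pm1$ with $\lambda_j$, and $0$ or $\pm1$ with each edge of $\Gamma$.
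\end{proof}

\section{Completing partial coverings}

Let $X$ be a spine, without vertices of degree one, of a compact connected orientable surface $F$ with boundary and $\chi(F)<0$. Let $Y\to X$ be an immersion of a finite graph, possibly disconnected. Then $Y$ thickens to a surface immersed in $F$, and we call its boundary components \emph{circles}. A \emph{stub} is a half-edge of $X$ that is missing at a vertex of $Y$. Each stub lies on a circle. A circle is \emph{closed} if it has no stubs.

Every such immersion extends to a covering \cite{St}. The next theorem also controls the boundary of the covering. Coverings with few boundary components were constructed by Masters and Zhang \cite{MZ} and by Baker and Cooper \cite{BC}, and the two operations used below are forms of the cross-join in \cite{BC}. The point here is the bound on the degree.

\begin{theorem}\label{complete}
Suppose that $Y$ has at most $M$ vertices over each vertex of $X$, and that at most one circle has exactly one stub. Fix a boundary curve $c_0$ of $F$. Then $Y$ embeds in a covering of $F$ of degree $M+2$, possibly disconnected, whose boundary consists of the closed circles of $Y$, one or two further circles over $c_0$, and exactly one further circle over each other boundary curve.
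\end{theorem}

\begin{proof}
Add isolated vertices until there are exactly $M$ over each vertex; each of them has at least two stubs. The two halves of an edge of $X$ now have equally many stubs, and pairing them gives a covering of degree $M$. Choose the pairing with the largest number of circles. Call an edge \emph{new} if it is not in $Y$, and a circle \emph{new} if it runs along a new edge.

To \emph{swap} two new edges over the same oriented edge is to exchange their terminal vertices. The effect on circles can be computed in two stages, first at the left sides and then at the right sides. At each stage two circles merge if the two sides lie on different circles, and otherwise their circle splits.

Call a new circle \emph{isolated} if it runs along both sides of each of its new edges. We claim that it then has two new edges whose sides alternate along it. Otherwise there are two places where the two sides of a new edge follow one another with no new edge in between, and these give two circles of $Y$ with a single stub. Two alternating edges lie over different edges of $X$, because otherwise swapping them would split the circle into three.

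Now add two copies of $F$, and call their vertices \emph{spare}. Fix a vertex $x_0$ of $X$ with a corner on $c_0$, and a point $b$ in the disc around $x_0$. Suppose that a simple path in $X$ starts at $x_0$, and that its lifts at spare vertices pass only through spare vertices. Draw an arc from $b$ along this path to a corner at its last vertex. To \emph{switch} at that corner is to cut along the two spare lifts of the arc and reglue crosswise. This creates or removes a simple branch point over $b$. It merges the circles at the two spare corners if they are different, and otherwise splits their circle between them.

Make one switch for each boundary curve of $F$. Then a single circle over each boundary curve meets the spare vertices, and we call it the \emph{main} circle. We will merge all other new circles into the main ones.

Orient each edge of $X$ away from an endpoint nearest to $x_0$, and treat the edges in order of decreasing distance from $x_0$. We only make swaps over the current edge $e$ and over earlier edges. So we can always switch at the corners of the initial vertex of $e$. Let $e_1,e_2$ denote the lifts of $e$ that currently start at spare vertices.

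\smallskip
\emph{First move.} Suppose that a new edge $u$ over $e$ has a non-main circle $f$ on exactly one side, say the left. Let $g$ be the circle on its right. If $g$ is not main, swap $u$ and $e_1$. Both stages are merges, so $f$ and $g$ are absorbed. If $g$ is main, first switch at the corner on the right of $e$. This splits $g$ into two circles, containing the right sides of $e_1$ and $e_2$ respectively. Say that the right side of $u$ is on the first. Swap $u$ and $e_2$. This absorbs $f$ and reunites the two parts of $g$.

\smallskip
\emph{Second move.} Suppose that $f$ is isolated, with alternating edges $u$ over $e$ and $u'$ over an earlier edge $e'$. All four sides of $e_1,e_2$ lie on one main circle $g$.

If their cyclic order is left, left, right, right, switch on the right of $e$. The two left sides stay together and the right sides are separated, so some $e_i$ has different circles on its two sides. Swapping it with $u$ merges both circles with $f$.

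If their order is left, right, left, right, swap $u'$ with a lift of $e'$ at a spare vertex. This replaces $f$ and $g$ by two circles, each made of one interval of $f$ and one interval of $g$. Each of them contains one side of $u$. If they separate the left sides of $e_1,e_2$, or the right sides, a switch merges them. If not, the alternating order forces all four sides to lie on one of the two circles, and the first move absorbs the other through $u$.

\smallskip
A non-main circle does not change until it is absorbed. So by applying these moves whenever possible we absorb all of them. If a branch point remains at the end, remove it by a switch at a corner of $x_0$ on $c_0$.
\end{proof}

We return to the curve $\alpha$. Let $\Sigma'$ be $\Sigma$ cut along $\lambda_1,\dots,\lambda_s$.

\begin{lemma}\label{extend}
Let $X$ be a spine of $S'$, and let $Y\to X$ satisfy the hypotheses of Theorem \ref{complete}. Suppose that the closed circles have degree one, that there are equally many over the two sides of each $\lambda_j$, and that those over $\partial S$ belong to components that are copies of $X$. Then $Y$ embeds in a covering of $\Sigma'$ of degree $M+2$ that has exactly one further circle over each side of each $\lambda_j$.
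\end{lemma}

\begin{proof}
In each component of $\Sigma-S$ that misses $\partial\Sigma$, choose an auxiliary curve. Take it parallel to a boundary curve if the component has several, and non-separating otherwise. Cutting $\Sigma'$ along these curves gives a connected surface $F$, in which each component of $F-S'$ meets $\partial F$. So $X$ extends to a spine of $F$ by adding edges at corners on $\partial S$. Extend the components of $Y$ that are copies of $X$ to copies of the larger spine. The other non-closed circles can only gain stubs, so Theorem \ref{complete} applies.

If $\Sigma$ has boundary, take $c_0$ in $\partial\Sigma$. If $\Sigma$ is closed, the covering has even Euler characteristic and so an even number of circles. Since the boundary curves of $F$ and the closed circles come in pairs, there is then only one further circle over $c_0$. In both cases the degrees match over the two sides of each auxiliary curve, and we glue along them.
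\end{proof}

\begin{proposition}\label{nocycles}
If $s=0$ then $d(\alpha)\leq n+2$.
\end{proposition}

\begin{proof}
Let $Y\to\Lambda$ be the cyclically reduced closed path homotopic to $w$. It has at most $n$ vertices over each vertex. Neither of its two circles is closed, since $\alpha$ is not a power of a simple curve. Each passage through $v$ and the next centre gives at least two stubs, because either $q\geq4$, or $q=3$ and the only centre has degree $3$. There are at least two passages, as $\alpha$ is not simple. So at most one circle has a single stub, and Lemma \ref{extend} applies with $M=n$.
\end{proof}

If $\alpha$ lies in a planar subsurface, then $S$ is planar by Lemma \ref{sub}, and so $s=0$. Together with Proposition \ref{powers} and Lemma \ref{two}, this proves the second theorem of the introduction.

\section{Bounding the degree}

In this section $s\geq1$. We first modify the spine $\Lambda$, then build a graph $Y$ over it, and then count vertices.

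A \emph{diagonal} at a vertex of a spine is an arc across the disc around the vertex, joining two non-consecutive corners. Disjoint diagonals divide the disc into \emph{cells}. Replacing the vertex by the dual tree gives another spine, with one vertex for each cell. We divide each centre of degree more than $3$ into triangles, and regard the other centres as cells. At $v$ we cut off a few \emph{blocks}. A block is a cell with three or four consecutive corners, and its corners other than the first and last are \emph{inner}. The cell that remains is the \emph{main cell} $O$.

Call a corner at $v$ \emph{free} if it is solitary or on $\partial S$. Call $\lambda_j$ \emph{heavy} if $2t_j\geq n$. At most one curve is heavy, and if $s\geq2$ it is not $\lambda_1$. A \emph{bad pair} consists of two consecutive non-free corners at $v$ that are on the heavy curve. By Lemma \ref{weights} there are at most two bad pairs. Also, if three consecutive corners are on the heavy curve then the middle one is solitary. So the corners just before and after a bad pair are not on that curve.

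There are four cases. In the last three there is no free corner, so $S=\Sigma$ is closed.

\begin{itemize}
\item[(A)] \emph{There is a free corner.} Let $P_0$ be a free corner, solitary if possible. For each bad pair, cut off the block formed by the pair and the corner before it.

\item[(B)] \emph{There is no free corner and $s\geq2$.} Here $q\geq4s\geq8$, so by (b) and (c) the genus is at least $3$ and $m\geq5$. Let $P_0$ be a corner on $\lambda_1$ followed by a corner not on $\lambda_1$. Cut off blocks as in (A). If this leaves an odd number of corners, enlarge one block by the next corner. If there is no block to enlarge, cut off the one formed by $P_0$ and the next two corners. Then $O$ has an even number of corners, at least six.

\item[(C)] \emph{There is no free corner, $s=1$, and the genus is at least $3$.} There are no blocks, and $P_0$ is any corner. The Betti number of $G$ is at least $6$, so $3t_1\leq n$.

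\item[(D)] \emph{There is no free corner, $s=1$, and the genus is $2$.} Here $4\leq q\leq6$, and $2t_1<n$ by Lemma \ref{weights}. If $q=4$ there are no blocks. If $q=6$, all polygons have two sides. Since no corner is solitary, consecutive legs belong to different polygons. If $q=5$, the polygons have two and three sides, and exactly one corner lies between legs of the same polygon. Number the corners $P_0,\dots,P_5$ cyclically, where for $q=5$ that corner is $P_0=P_5$. We take $O$ to be one of the triangles $P_0P_2P_4$ and $P_1P_3P_5$, to be chosen later. In either case the two legs of each block belong to different polygons.
\end{itemize}

In (A) and (B), no block has more than two corners on the same $\lambda_j$, and $O$ does not have two consecutive non-free corners on the heavy curve. Let $\Lambda^*$ be the resulting spine.

\medskip

Choose one crossing of each $\lambda_j$ and call it \emph{open}. The other crossings are \emph{closed}. We use the same words for the adjacent ends of arcs. The graph $Y$ has one component for each arc $\beta$, built in three stages.

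\emph{Tightening.} Suppose that $\beta$ has $p$ steps. Represent each step by a reduced loop in $\Lambda^*$ based at $O$. For an excursion this is the boundary path of Lemma \ref{exc}, possibly with an edge between $O$ and a block at either end. If an end of $\beta$ is at an inner corner of a block, add the edge between that block and $O$. Lift the whole path to the universal covering of $\Lambda^*$. It joins two bi-infinite paths $L_0,L_1$ that follow different boundary lines. Reduce it, and keep only the shortest subpath from $L_0$ to $L_1$, which is a single vertex if they meet. The result has the form
\[
\bar\beta=\varepsilon\,\sigma_1\cdots\sigma_p\,\varepsilon',
\]
where each $\sigma_i$ is trivial or a subpath of the $i$-th step, and $\varepsilon,\varepsilon'$ are trivial or are the added edges. We regard $\bar\beta$ as a proper arc in $S'$, from a corner along $L_0$ to a corner along $L_1$. Tightening is a homotopy that slides the endpoints along $\partial S'$.

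\emph{Shortening.} Suppose that $\sigma_i$ comes from an excursion across $\lambda_j$ with $r$ inner letters. Suppose also that its boundary curve has more than one corner at $v$, and let $\ell$ be the length of that curve in $\Lambda^*$. If the boundary part of $\sigma_i$ has at least $2\ell$ edges, remove $\nu$ full turns from it, so that between $\ell$ and $2\ell-1$ edges are left. By Lemma \ref{exc} we have $\nu\leq r$, and if $\nu=r$ then exactly $\ell$ edges are left.

What is left includes a complete passage, from one leg to the next, through some corner $P$ at $v$. Choose an arc $\mu$ in the disc around $v$ from $P$ to a corner on the other side of $\lambda_j$. Attach to this passage the lifts of the edges between $O$ and the blocks that are needed to contain a lift of $\mu$. This lift is called a \emph{slit}, and it uses at most one vertex over each cell. Let $Q$ be the total number of turns removed from all the arcs. We will restore them at the slits, using one sheet for each turn.

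\emph{Closing the ends.} At each closed end attach a loop that goes once around the corresponding boundary curve, starting at the end corner. The graph is now immersed, except when $\bar\beta$ is a single vertex with two closed ends at adjacent corners. In that case fold it \cite{St}. Finally, \emph{mark} the corners at the open ends and at the ends of the slits.

\begin{lemma}\label{circles}
Each component of $Y$ thickens to a planar surface with at most one non-closed circle. The attached loops give distinct closed circles of degree one. Any other closed circle lies over $\partial S$, in a component that is a copy of $\Lambda^*$. No marked corner lies on a closed circle.
\end{lemma}

\begin{proof}
A component with no loop or one loop thickens to a disc or an annulus. Two loops represent non-commuting elements, so they form a basis of the group they generate and give different circles. Their component is therefore a pair of pants. In each case there is one more circle. If it is closed, the component is a covering of $S'$. By the Euler characteristic it then has degree one and $S'$ is a pair of pants. Its boundary consists of the two sides of $\lambda_1$ and the curve $\partial S$. Below we exclude the possibility that the extra circle lies over a side of $\lambda_1$: the two loops are distinct circles over sides of $\lambda_1$ in a covering of degree one, so they account for both sides. A component with a marked corner has no extra closed circle, and by construction the marked corner is not one of the corners followed by its loops.
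\end{proof}

Define the \emph{load} of a cell to be $Q$ plus the number of vertices of $Y$ over it. We want all loads to be at most $2n-3$. Folding does not increase them.

\begin{lemma}\label{cells}
Every cell other than $O$ has load at most $2n-3$.
\end{lemma}

\begin{proof}
Let the cell have $k_j$ corners on $\lambda_j$. We charge its load to the letters of $w$.
\begin{itemize}
\item An ordinary letter costs at most $1$ in a cell at a centre. In a block it costs at most the number of its legs in that block.
\item A closed crossing of $\lambda_j$ costs at most $k_j$, for its two loops. The adjacent endpoints of the arcs lie on these loops.
\item An open crossing costs nothing at a centre. In a block it costs at most the number of its ends at inner corners of that block, for the edges $\varepsilon,\varepsilon'$.
\item An excursion across $\lambda_j$ costs at most $r+2\max(k_j,2)$, including its slit and its removed turns. We charge $1$ to each inner letter and $\max(k_j,2)$ to each of the two other letters.
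\end{itemize}
To check the last item, suppose first that the boundary curve has a solitary corner. It then passes through the cell at most once per turn, so the cost is at most $r+2$. Otherwise the cost is at most $2k_j$ if no turn is removed, at most $2k_j+1+\nu$ if $1\leq\nu<r$, and at most $(k_j+1)+1+r$ if $\nu=r$.

Consider a cell at a centre. If all $k_j\leq2$, its load is at most $m+2\sum(t_j-1)\leq2n-4$. If $k_j=3$, then $t_j\leq m$ by Lemma \ref{weights}, and the load is at most
\[
m+3(t_j-1)+2\sum_{i\neq j}t_i=2n-3+t_j-m\leq2n-3 .
\]

In a block of case (A) or (B) each letter costs at most $2$, so it is enough to find three letters that cost at most $1$. The open crossing of $\lambda_1$ is one, since at most one inner corner is on $\lambda_1$. For the other two it suffices to find two edges, other than rungs, with a leg outside the block. We use (a) and (b). In (B) there are at least five edges other than rungs, and at most three have both legs in the block. In (A) at most one has both legs in the block. If there are only two such edges then neither does, since the inner corner would be solitary.

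In a block of case (D) each ordinary letter costs at most $1$. So the load is at most $m+3(t_1-1)+1=n+2t_1-2\leq2n-3$.
\end{proof}

A vertex of $Y$ over $O$ is \emph{plain at $P$} if it is not on a slit, has no mark, and its only half-edges are the two adjacent to the corner $P$. Put $a(P)=0$ if $P$ is free, and $a(P)=t_j-1$ if $P$ is a non-free corner on $\lambda_j$.

\begin{lemma}\label{maincell}
Before folding, one can declare at most $n-Q$ vertices over $O$ to be \emph{special}, so that:
\begin{enumerate}
\item all other vertices over $O$ are plain vertices of loops or of excursions;
\item a loop contains a special vertex if the corresponding end of its rung is a corner of $O$;
\item at most $a(P)$ non-special vertices are plain at $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an arc with $p$ steps, let $y_0,\dots,y_p$ be the terminal vertices of $\varepsilon,\sigma_1,\dots,\sigma_p$. Declare special those that lie over $O$. If the initial end is closed and its corner belongs to $O$, then $\varepsilon$ is trivial and $y_0$ is on the loop. If in addition $y_0$ is not over $O$, declare some vertex of that loop over $O$ special in its place. Do the same with $y_p$. (If $p=0$ and both corners belong to $O$, then $y_0$ is over $O$.) This uses at most $p+1$ vertices. The sum of $p+1$ over all arcs is the number of steps and crossings, which is $n-\sum(r+1)$, summed over the excursions.

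For an excursion along a curve with a solitary corner, declare special the interior vertices of $\sigma_i$ over $O$. There are at most $r+1$ of them. For a shortened excursion, declare special the vertex of its slit over $O$, if any, and note that $1+\nu\leq r+1$. So there are at most $n-Q$ special vertices, and (1) and (2) hold.

No non-special vertex is left at a free corner. At a non-free corner on $\lambda_j$, each closed crossing of $\lambda_j$ gives one passage and each excursion across $\lambda_j$ gives at most two. The open crossing gives none, so the total is at most $t_j-1$.
\end{proof}

In cases (A), (B) and (C), number the corners of $O$ cyclically as $P_0,P_1,\dots$, and divide $O$ into the triangles $P_0P_iP_{i+1}$. Replace each vertex of $Y$ over $O$ by a copy of the smallest subtree that reaches its half-edges and contains its marks and slit. A plain vertex at $P$ then passes over exactly the triangles that have $P$ as a corner. Folding unites vertices that share a half-edge, so a folded vertex passes only over triangles used by its parts. In case (D) we make no further division. Call the resulting spine $X$. Lemma \ref{circles} remains true over $X$.

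\begin{lemma}\label{stubs}
No component of $Y$ has exactly one stub. In case (B), for even $i\geq 2$, no component has as its only stubs two over the edges dual to $P_0P_{i-1}$ and $P_0P_{i+1}$, at the triangles adjacent to $P_0P_i$.
\end{lemma}

\begin{proof}
Suppose that a component $C$ is of one of these kinds. Delete from $X$ the one or two edges that carry its stubs. Over each remaining component, $C$ is a covering. Over each deleted edge, $C$ has one more vertex at the end with the stub than at the other end. Hence the component $X_1$ containing the stubs does not contain the other ends. It is covered by a subgraph of $C$, so it thickens to a planar surface.

Every leg and every edge dual to a diagonal at a centre lies on a cycle of $X$. So in the case of one stub, the deleted edge is dual to a diagonal at $v$. Since the edge separates $X$, this diagonal joins two corners of the same boundary curve. If $P_0$ is solitary there is no such diagonal: each diagonal either starts at $P_0$ or has exactly one end on the heavy curve. So we may assume that no corner is solitary.

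In both situations the legs in $X_1$ form an interval around $v$, and this interval contains all the legs of each polygon that it meets. Take two legs of the same polygon that are as close as possible in the interval. They lie on a cycle, which separates the thickening of $X_1$. So no leg lies between them, either at $v$ or at the centre. The corner between them is then solitary, a contradiction.
\end{proof}

\begin{lemma}\label{loads}
After a choice of $O$ in case (D), and some identifications in $Y$ in case (B), every cell of $X$ has load at most $2n-3$. The identifications keep $Y$ immersed, and create no closed circle and no circle with a single stub.
\end{lemma}

\begin{proof}
By Lemma \ref{cells} we only need to consider the cells in $O$. In cases (A) and (B), consecutive corners $P,P'$ of $O$ satisfy
\begin{equation}\label{pair}
a(P)+a(P')\leq n-3 .
\end{equation}
Indeed, if both are non-free and on the same $\lambda_j$, then $\lambda_j$ is not heavy and $2t_j-2\leq n-3$. Otherwise \eqref{pair} follows from $m\geq2$ and $n\geq3$.

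\smallskip
\emph{Cases (A) and (C).} By Lemma \ref{maincell}, the triangle $P_0PP'$ has load at most $n+a(P_0)+a(P)+a(P')$. This is at most $2n-3$, by \eqref{pair} and $a(P_0)=0$ in case (A), and by $3t_1\leq n$ in case (C).

\smallskip
\emph{Case (D).} We count the non-special vertices over $O$. By Lemma \ref{maincell}(2), a closed crossing contributes at most the number of corners of $O$ other than its two ends. Each of the two outer rungs of an excursion contributes at most the number of corners of $O$ on one side of $\lambda_1$, and the other side has at least two corners at $v$. If $q=4$, each contribution is therefore at most $2$. If $q=5$ or $6$, every corner belongs to one of the two candidates for $O$, so the contributions of a rung to the two candidates add up to at most $6-2=4$. For some choice of $O$, the load is then at most $n+2(t_1-1)\leq2n-3$.

\smallskip
\emph{Case (B).} The triangles fall into pairs, one pair around each diagonal $P_0P_i$ with $i$ even. Let $d_i$ be the edge dual to this diagonal. Let $y$ and $z$ be non-special plain vertices at $P_0$ and $P_i$. Each has become a path containing a lift of $d_i$, and at the two ends of $d_i$ they use different half-edges. So we can identify their lifts of $d_i$ and still have an immersion.

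At the ends of $d_i$, each of $y$ and $z$ has two stubs that are consecutive on its circle. Call every such pair, for all $i$, a \emph{unit}, and call every other stub a unit too. The identification removes two units and splices their circles there. Initially each non-closed circle has at least two units. This follows from Lemma \ref{stubs}, and from the fact that each $y$ has at least two pairs because $O$ has at least six corners. The property is preserved, and no circle closes, unless the two units are on the same circle at distance $1$ or $2$. So for a given $y$ at most four choices of $z$ are forbidden.

For each even $i$ in turn, make identifications as long as possible. Let $\pi_P$ be the number of non-special plain vertices at $P$. At the end, either every $y$ is matched or at most four $z$ are unmatched. So the plain vertices at $P_0$ and $P_i$ together give at most $\max(\pi_{P_i},\pi_{P_0}+4)$ vertices over each triangle of the pair.

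It remains to account for the folded components. Let $\theta$ be their number. We treat none of their vertices as special, here and in the identifications above, so there are at most $n-Q-\theta$ special vertices. Since no corner is solitary, a folded component consists of two loops glued along one edge of $\Lambda^*$, or along the two legs of a two-sided polygon. Its vertices over $O$ are plain, except for the ends of this segment. Each such end unites two passages at adjacent corners. The two ends cannot involve the same corner, because that corner would be solitary. So if $\omega_P$ is the number of these ends involving $P$, then $\omega_P\leq\theta$. The count of passages in Lemma \ref{maincell} gives $\pi_P+\omega_P\leq a(P)$.

Consider a triangle with corners $P_0,P,P'$, where $P$ has even index. Its load is at most
\[
n-\theta+\max(\pi_P,\pi_{P_0}+4)+\omega_P+\omega_{P_0}+a(P')
\;\leq\; n+\max\bigl(a(P),a(P_0)+4\bigr)+a(P').
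\]
If $P'$ is on $\lambda_j$, then $t_1+t_j\leq n-m\leq n-5$; for $j=1$ this uses $t_1\leq t_2$. Hence $a(P_0)+4+a(P')\leq n-3$. Together with \eqref{pair}, this bounds the load by $2n-3$.
\end{proof}

\begin{theorem}\label{mainthm}
If $\alpha$ is the square of a null-homologous simple curve, then $d(\alpha)=2n(\alpha)=4$. For every other $\alpha$, $d(\alpha)\leq2n(\alpha)-1$.
\end{theorem}

\begin{proof}
By Proposition \ref{powers}, Lemma \ref{two} and Proposition \ref{nocycles}, we may assume that $\alpha$ is not a power of a simple curve, that $n\geq3$ and that $s\geq1$. By Lemmas \ref{circles}, \ref{stubs} and \ref{loads}, we can apply Lemma \ref{extend} with $M=2n-3-Q$. We get a covering of $\Sigma'$ of degree $2n-1-Q$ that contains $Y$. Over each side of $\lambda_j$ it has one circle of degree one for each closed crossing, and one more circle, which we call \emph{long}. All marks lie on long circles.

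The shortened arcs lift to disjoint embedded arcs in the thickening of $Y$. Where two edges were identified in case (B), we draw the strands on opposite sides of the common edge. Each slit meets the union of these arcs once.

Consider a slit over an arc $\mu$, at which $\nu$ turns were removed. Cut the covering along the slit and insert a chain of $\nu$ copies of $\Sigma'$ cut along $\mu$. The lifted arc makes one turn parallel to the boundary in each copy, so it recovers its $\nu$ turns and stays embedded. The long circles over the two sides of the corresponding $\lambda_j$ both gain $\nu$ in degree. Every other boundary curve gains $\nu$ circles of degree one. After doing this at all slits we have a covering of $\Sigma'$ of degree $2n-1$, in which the arcs $\bar\beta$ have disjoint embedded lifts. The degrees over the two sides of each $\lambda_j$ still match.

Regard $\Sigma$ as the union of $\Sigma'$ and an annulus around each $\lambda_j$. The class $\alpha$ contains a curve made of the arcs $\bar\beta$ and, for each crossing, an embedded arc across one of the annuli. For a closed crossing, join its two circles by a degree one copy of the annulus. For the open crossing of $\lambda_j$, join the two long circles by the connected covering of the annulus of their common degree. Choose the rotation in this gluing so that a lift of the crossing arc joins the two marked ends. Join the remaining circles of degree one in pairs, in any way.

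This gives a covering of $\Sigma$ of degree $2n-1$. The lifted arcs join up to a closed lift of the curve. It is embedded, because each lifted annulus contains at most one of its crossing arcs. The component that contains it has degree at most $2n-1\leq2n(\alpha)-1$.
\end{proof}

\end{document}
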